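\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\al{\alpha}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\srg{\mathrm{srg}}

\title{Strongly regular graphs with parameters $(85,14,3,2)$:\\
a partial result without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shpectorov and Zhao showed by a very large computer search that no $\srg(85,14,3,2)$ exists.
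We make progress towards a proof by hand, but we do not complete one. We embed the Euclidean
representation of such a graph $G$ in an even unimodular lattice of rank $40$ and count its
short vectors exactly. It follows that every vertex of $G$ lies in a $3$-clique whose
non-neighbours contain an induced $6$-regular graph on $20$ vertices, and that $G$ has at least
$70$ equitable partitions with parts of sizes $34$ and $51$. This reduces the non-existence
theorem to excluding either configuration. We do not carry out that last step.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{strongly regular graph}
$\srg(v,k,\lm,\mu)$ is a $k$-regular graph on $v$ vertices in which two distinct vertices have
$\lm$ common neighbours if they are adjacent, and $\mu$ if they are not. The parameters
$(85,14,3,2)$ pass the standard feasibility tests, and this case was settled only in 2025.

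\begin{theorem}[Shpectorov and Zhao \cite{SZ}]\label{SZthm}
No $\srg(85,14,3,2)$ exists.
\end{theorem}

The proof in \cite{SZ} starts from $39$ candidates for the graph induced on the neighbours of a
vertex, and enumerates the possible neighbourhoods of a maximal $3$-clique. It took more than a
year on $96$ cores. We know of no other proof. Earlier, Paduchikh \cite{Pad} studied the possible
automorphisms, and Juri\v{s}i\'c and Vidali \cite{JV} excluded the case where the neighbourhood of
every vertex is the Heawood graph.

Our aim was a simpler proof of Theorem \ref{SZthm}. \textbf{We fall short of this aim: the present
paper does not prove Theorem \ref{SZthm}.} What we prove, by hand and without using any result of
\cite{SZ}, is that the graph would have to contain certain very special subgraphs, and could not
contain certain others.

\begin{definition}
Let $T$ be a $3$-clique. A \emph{companion} of $T$ is a set $P$ of $20$ vertices outside $T$ such
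that $P$ induces a $6$-regular graph, no edge joins $P$ to $T$, and every vertex outside $T\cup P$
has exactly two more neighbours in $P$ than in $T$.
\end{definition}

\begin{theorem}\label{mainthm}
Suppose that $G=\srg(85,14,3,2)$. Then the following hold.
\begin{enumerate}[(a)]
\item Every vertex lies in a $3$-clique that has a companion. There are at least $85$ pairs
consisting of a $3$-clique and a companion of it.
\item There is a family of $70$ sets of size $34$, covering every vertex exactly $28$ times, such
that for each set $S$ in the family, the vertices in $S$ have $8$ neighbours in $S$ and the other
vertices have $4$.
\item There are at least $238$ unordered pairs of disjoint sets of size $10$ whose characteristic
vectors differ by an eigenvector of $G$ with eigenvalue $4$.
\item Any two disjoint $5$-cliques are joined by an edge.
\item No seven neighbours of a vertex span exactly one edge.
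\end{enumerate}
\end{theorem}

Formally, this statement follows from Theorem \ref{SZthm}, so its interest lies in the independent
proof. To obtain Theorem \ref{SZthm} from it, it would suffice, for example, to find one vertex
that lies in no $3$-clique with a companion.

The argument goes through three steps.
\begin{itemize}
\item Step 1: Represent the vertices by vectors of norm $3$ in $\RR^{35}$, and describe the short
vectors having integral products with all of them.
\item Step 2: Glue this configuration to lattices of ranks $2$ and $4$, obtaining an even
unimodular lattice of rank $40$.
\item Step 3: Count the vectors from Step 1, using the fact that the spaces of cusp forms of
weights $22$ and $26$ have dimension one.
\end{itemize}

The general method is not new. Harmonic theta series were applied to the short vectors of
unimodular lattices by Venkov (see \cite{Ebeling}), and lattices generated by hypothetical
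configurations were used for non-existence proofs by Bannai, Munemasa and Venkov \cite{BMV}. The
closest work we know is that of Akiyama \cite{Aki}, who excludes $\srg(266,45,0,9)$ by passing to a
maximal integral overlattice, gluing it to an even unimodular lattice of rank $24$, and applying a
harmonic theta identity. The lattice with Gram matrix $A+3I$, where $A$ is the adjacency matrix, is
used by Liao, Wang, Yu and Cai \cite{LWYC}. They exclude short vectors by the same count of common
neighbours that appears in Lemma \ref{a0} below.

Section 2 contains the background. Sections 3, 4 and 5 carry out the three steps, and Section 6
discusses what is still missing. Appendix \ref{sums} evaluates a few finite sums.

\section{Preliminaries}

\subsection{Strongly regular graphs}

Throughout, $G=\srg(85,14,3,2)$. We identify $G$ with its vertex set and write $G_1(x)$ for the set
of neighbours of $x$. With $J$ the all-one matrix, the adjacency matrix $A$ satisfies
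$$
AJ=14J\quad\mbox{and}\quad A^2=A+12I+2J.
$$
Since $A$ has trace zero, its eigenvalues are $14$, $4$ and $-3$, with multiplicities $1$, $34$ and
$50$.

\subsection{Euclidean representation}

The matrix $A+3I$ is positive semidefinite of rank $35$. Hence we may regard the vertices as vectors
spanning $W=\RR^{35}$, with $x\cdot y$ equal to $3$, $1$ or $0$ according as $x$ and $y$ are equal,
adjacent or neither. The \emph{norm} of a vector $u$ is $u\cdot u$.

Let $w=\frac1{17}\sum_{x\in G}x$. Then $w\cdot x=1$ for all $x\in G$, and $w\cdot w=5$. For
$u\in W$, we call $u\cdot x$ the \emph{value} of $u$ at the vertex $x$. A vector is determined by
its values. We set
$$
a(u)=u\cdot w,\qquad \sg(u)=\sum_{x\in G}(u\cdot x)^2.
$$

\begin{lemma}\label{frame}
For $x\in G$ and $u\in W$, we have
$$
\sum_{y\in G_1(x)}y=4x+2w\quad\mbox{and}\quad\sum_{y\in G}(u\cdot y)y=7u+2a(u)w.
$$
\end{lemma}

\begin{proof}
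The two sides of the first equation have the same values, since $A(A+3I)=4(A+3I)+2J$. Adding $3x$
gives the second equation for $u=x$, and the general case follows by linearity.
\end{proof}

Consequently,
\begin{gather}
\sum_{y\in G_1(x)}u\cdot y=4\,u\cdot x+2a(u),\label{local}\\
\sum_{x\in G}u\cdot x=17a(u),\qquad \sg(u)=7\,u\cdot u+2a(u)^2.\label{moments}
\end{gather}

\subsection{Lattices}

All lattices are positive definite, and $L^*$ denotes the dual of $L$. A vector $c$ of an integral
lattice is \emph{characteristic} if $v\cdot v\equiv v\cdot c\pmod 2$ for all lattice vectors $v$.
We use two classical results.

\begin{theorem}[van der Blij; see {\cite[Chapter V]{Serre}}]\label{blij}
In a unimodular lattice of rank $n$, every characteristic vector has norm congruent to $n$ modulo
$8$.
\end{theorem}

\begin{theorem}[Hecke, Schoeneberg; see {\cite[Chapter 3]{Ebeling}}]
Let $\Lambda$ be an even unimodular lattice of rank $n$, and let $H$ be a homogeneous harmonic
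polynomial of degree $d>0$ with complex coefficients. Then $\sum_{v\in\Lambda}H(v)q^{v\cdot v/2}$
is a cusp form of weight $n/2+d$ for $\mathrm{SL}_2(\ZZ)$.
\end{theorem}

The cusp forms of weights $22$ and $26$ are the multiples of $\Delta E_4E_6=q-288q^2+\cdots$ and of
$\Delta E_4^2E_6=q-48q^2+\cdots$, respectively \cite[Chapter VII]{Serre}. Hence we have the
following.

\begin{corollary}\label{theta}
If $n=40$ and $d\in\{2,6\}$, then
$$
\sum_{v\in\Lambda,\ v\cdot v=4}H(v)+c_d\sum_{v\in\Lambda,\ v\cdot v=2}H(v)=0,
$$
where $c_2=288$ and $c_6=48$.
\end{corollary}

Two elementary rules will supply our harmonic polynomials. First, a product of harmonic polynomials
on mutually orthogonal subspaces is harmonic. Secondly, if $H$ is homogeneous and harmonic of degree
$d$ on $\RR^n$, then the Laplacian of $(v\cdot v)H$ is $(2n+4d)H$.

\section{Step 1: Short vectors}

Let $L$ be the integral lattice generated by the vertices. It contains $17w$ and, by Lemma
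\ref{frame}, also $2w$. Thus $w\in L$. For $u\in L^*$, the values of $u$ and the number $a(u)$ are
therefore integers, and \eqref{moments} gives
\begin{equation}\label{excess}
\sg(u)-17a(u)=\sum_{x\in G}(u\cdot x)(u\cdot x-1)\geq 0.
\end{equation}

\begin{lemma}\label{a0}
Let $u\in L^*$ be non-zero, with $a(u)=0$. If $\sg(u)\leq 20$, then all values of $u$ lie in
$\{0,\pm1\}$. If $\sg(u)\leq14$, then $\sg(u)=10$, and the vertices of value $1$ and those of value
$-1$ form two $5$-cliques with no edge between them.
\end{lemma}

\begin{proof}
Suppose that $\sg(u)\leq20$ and $u\cdot x\geq2$. Then $a(x-u)=1$, and $x-u$ has norm at most
$3-4+\frac{20}7=\frac{13}7$. So $\sg(x-u)\leq15$, contrary to \eqref{excess}. The same applies to
$-u$, and the first claim follows.

Now let $\sg(u)\leq14$. The set $C$ of vertices of value $1$ has size $\sg(u)/2\leq7$. By
\eqref{local}, each vertex of $C$ has at least four neighbours in $C$. Two non-adjacent vertices of
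$C$ would then have at least $4+4-5=3$ common neighbours. Hence $C$ is a clique, and $|C|=5$ because
$\lm=3$. By \eqref{local} again, no vertex of $C$ has a neighbour of value $-1$. Finally, apply the
same argument to $-u$.
\end{proof}

\begin{corollary}\label{seven}
No seven neighbours of a vertex span exactly one edge.
\end{corollary}

\begin{proof}
Suppose that $C\subset G_1(x)$ has size $7$ and spans $e$ edges. The vector $c=\sum_{y\in C}y-2x$
has norm $21+2e-28+12=5+2e$, and $a(c)=5$. Thus $a(c-w)=0$ and $c-w$ has norm $2e$, so that
$\sg(c-w)=14e$. Lemma \ref{a0} excludes $e=1$.
\end{proof}

\begin{lemma}\label{a1}
Let $u\in L^*$, with $a(u)=1$ and $17<\sg(u)\leq23$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $\sg(u)=23$ and $u$ is a vertex;
\item $\sg(u)=19$, there is a unique vertex $x$ of value $2$, and $\sg(u-x)=10$;
\item $\sg(u)=23$, and $u$ has value $-1$ on a $3$-clique $T$, value $1$ on a companion of $T$, and
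value $0$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u\cdot x\geq2$ for some $x$. Then $a(u-x)=0$ and
$$
\sg(u-x)=\sg(u)+19-14\,u\cdot x\leq14.
$$
By Lemma \ref{a0}, this number is $0$ or $10$. These two cases give (i) and (ii), the uniqueness in
(ii) coming from \eqref{excess}.

Otherwise, all values are at most $1$. The sum in \eqref{excess} is positive and at most $6$, so the
negative values consist of a single $-2$, or of one, two or three values $-1$. By \eqref{local}, the
values at the neighbours of a negative vertex add up to at most $-2$. Hence there are exactly three
negative vertices, they form a clique $T$, and none of them has a neighbour of value $1$. In
particular, $\sg(u)=23$. By \eqref{moments} there are $20$ vertices of value $1$, and by
\eqref{local} they form a companion of $T$.
\end{proof}

\section{Step 2: Gluing lattices}

\subsection{From rank 35 to rank 37}

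Let $M\subset W$ be any maximal integral lattice containing $L$. Then
$L\subseteq M\subseteq M^*\subseteq L^*$, and $7L^*\subseteq L$ by Lemma \ref{frame}. The vector $w$
is characteristic in $L$, as we see by checking the generators. It remains characteristic in every
integral overlattice of odd index, and so in $M$.

Let $\rho=\frac12(1+\sqrt{-7})$ and $\OO=\ZZ[\rho]$. We view $\CC$ as a Euclidean plane with norm
$z\cdot z=\frac27|z|^2$. Then $K=\sqrt{-7}\,\OO$ is an even lattice with Gram matrix
$\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$, and $K^*=\OO$. We identify $\OO/K$ with
$\FF_7$. If $z\in\OO$ has residue $b$, then $|z|^2\equiv b^2\pmod7$.

\begin{proposition}\label{rank37}
There is a surjective homomorphism $b:M^*\to\FF_7$ with kernel $M$ such that
$7\,u\cdot u\equiv-2b(u)^2\pmod 7$. The lattice
$$
N=\{(u,z)\in M^*\oplus\OO\mid z\mbox{ has residue }b(u)\}
$$
is unimodular, and $w$ is characteristic in it.
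\end{proposition}

\begin{proof}
The $\FF_7$-space $M^*/M$ carries the quadratic form $7\,u\cdot u\bmod7$. This form is anisotropic,
because an isotropic vector could be adjoined to $M$. In diagonal notation, it is therefore one of
$$
0,\qquad\la-1\ra,\qquad\la-1,-1\ra,\qquad\la1\ra.
$$
The corresponding form on $K^*/K$ is $\la2\ra\cong\la1\ra$. Adding $j=0,1,2,3$ copies of $\la1\ra$,
respectively, makes the four forms hyperbolic. The preimage of a maximal totally isotropic subspace
is then a unimodular overlattice of $M\oplus K^j$ of odd index. Since $K$ is even, $w$ is
characteristic in it. Theorem \ref{blij} gives $35+2j\equiv5\pmod8$, and so $j=1$. The isotropic
subspace is then the graph of an isomorphism $M^*/M\to\OO/K$, and this defines $b$.
\end{proof}

\subsection{From rank 37 to rank 40}

For $j\in\ZZ$, let
$$
[j]=\Big\{m-\tfrac j5(1,1,1,1,1)\ \Big|\ m\in\ZZ^5,\ \textstyle\sum_i m_i=j\Big\}.
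$$
This set depends only on $j$ modulo $5$, and it is a coset of the root lattice $A_4=[0]$, which has
determinant $5$. We need the following four subsets:
\begin{itemize}
\item $R_2$, the $20$ vectors of norm $2$ in $[0]$, and $R_4$, the $30$ vectors of norm $4$ in
$[0]$;
\item $B_1$, the $10$ vectors of norm $\frac65$ in $[2]$, and $B_2$, the $5$ vectors of norm
$\frac45$ in $[4]=-[1]$.
\end{itemize}
In each of $[2]$ and $[4]$, all remaining vectors have norm larger by at least $2$.

For $u\in W$, let $u_0=u-\frac15a(u)w$ be its projection to $w^\perp\cong\RR^{34}$.

\begin{proposition}
The set $\Lambda=\{(u_0,\al,z)\mid (u,z)\in N,\ \al\in[2a(u)]\}$ is an even unimodular lattice of
rank $40$.
\end{proposition}

\begin{proof}
Write $a=a(u)$, and represent $\al$ by $m\in\ZZ^5$ with $\sum_i m_i=2a$. The norm of $(u_0,\al,z)$
is $(u\cdot u+z\cdot z)+m\cdot m-a^2$, which is congruent to $a+2a-a^2\equiv0$ modulo $2$. So
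$\Lambda$ is an even lattice. As $w$ is a primitive vector of norm $5$ in the unimodular lattice
$N$, its orthogonal complement $N_0$ in $N$ has determinant $5$. Finally, $\Lambda$ contains
$N_0\oplus A_4$, of determinant $25$, with index $5$.
\end{proof}

\subsection{Vectors of norm 2 and 4}

Let $X_m$ be the set of $u\in M^*$ with $\sg(u)=m$ and
$$
a(u)=
\begin{cases}
0,&\mbox{if $m$ is even and $m\leq28$},\\
1,&\mbox{if $m$ is odd},\\
2,&\mbox{if $m\in\{34,36\}$}.
\end{cases}
$$
Put $n_m=|X_m|$. By Lemma \ref{a1}, $X_{21}$ is empty, and each element of $X_{19}$ is uniquely of
the form $x+u$, with $u\in X_{10}$ and $x$ a vertex such that $u\cdot x=-1$. Conversely, every such
sum lies in $X_{19}$. Hence
\begin{equation}\label{n19}
n_{19}=5n_{10}.
\end{equation}

Adding $w$ to $u$ leaves $u_0$ unchanged and increases $a(u)$ by $5$. So each vector of $\Lambda$
comes from a unique $u$ with $|a(u)|\leq2$.

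\begin{lemma}\label{list}
The vectors of norm $2$ and $4$ in $\Lambda$ are those in Table \ref{vectors}, together with the
negatives of those in its last four rows. In each row, $z$ runs through the elements of $\OO$ having
residue $b(u)$ and the stated value of $|z|^2$.
\end{lemma}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
norm & $u$ & $\al$ & $|z|^2$\\ \hline
2 & $0$ & $R_2$ & 0\\
2 & $0$ & $0$ & 7\\
2 & $X_{10}$ & $0$ & 2\\ \hline
4 & $0$ & $R_4$ & 0\\
4 & $0$ & $R_2$ & 7\\
4 & $X_{10}$ & $R_2$ & 2\\
4 & $X_{28-2k}$, $0\leq k\leq14$ & $0$ & $k$\\ \hline
4 & $X_{19}$ & $B_1$ & 2\\
4 & $X_{23}$ & $B_1$ & 0\\
4 & $X_{34}$ & $B_2$ & 1\\
4 & $X_{36}$ & $B_2$ & 0\\ \hline
\end{tabular}
\caption{Short vectors of $\Lambda$}
\label{vectors}
\end{table}

\begin{proof}
Up to sign, $a(u)\in\{0,1,2\}$. We compute norms using \eqref{moments}, and we note that $|z|^2$ is
never $3$, $5$ or $6$, as these are not squares modulo $7$.

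If $a(u)=0$, the norm is $\frac17(\sg(u)+2|z|^2)+\al\cdot\al$. Lemma \ref{a0} now gives the first
seven rows.

If $a(u)=1$ and $\al\in B_1$, the norm is $\frac17(\sg(u)+2|z|^2+5)$. This exceeds $2$, because
$\sg(u)\geq17$. Hence no longer $\al$ can occur, and $\sg(u)+2|z|^2=23$. Since $|z|^2\neq3$ and
$X_{21}$ is empty, we get the next two rows.

If $a(u)=2$ and $\al\in B_2$, the norm is $\frac17(\sg(u)+2|z|^2-8)$. This exceeds $2$, because
$\sg(u)\geq34$. So again no longer $\al$ can occur, and $\sg(u)+2|z|^2=36$.
\end{proof}

In each row, Proposition \ref{rank37} shows that $b(u)^2$ is congruent to the stated value of
$|z|^2$. So, for a given $u$, the set of admissible $z$ is determined up to an overall sign. Table
\ref{zsums} lists the non-zero cases we need. To check it, note that $\rho$ and $\bar\rho$ both have
residue $4$, and that $\rho^j+\bar\rho^j=-3,1,9,-31,-47$ for $j=2,4,6,8,12$.

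\begin{table}[H]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|r|r|r|}
\hline
$|z|^2$ & admissible $z$, up to overall sign & $\sum z^2$ & $\sum z^4$ & $\sum z^6$\\ \hline
1 & $1$ & $1$ & $1$ & $1$\\
2 & $\rho,\ \bar\rho$ & $-3$ & $1$ & $9$\\
4 & $2,\ \rho^2,\ \bar\rho^2$ & $5$ & $-15$ & $17$\\
7 & $\pm\sqrt{-7}$ & $-14$ & $98$ & $-686$\\
14 & $\pm\rho\sqrt{-7},\ \pm\bar\rho\sqrt{-7}$ & $42$ & $98$ & $-6174$\\ \hline
\end{tabular}
\caption{Sums over $z$}
\label{zsums}
\end{table}

\section{Step 3: Counting}

\subsection{Harmonic polynomials}

For $k=3,4,5$, let $\ell_k(\al)=\sum_{j=1}^ke^{2\pi ij/k}\al_j$. The coefficients of $\ell_k$ add up
to zero, and so do their squares. Hence all powers of $\ell_k$ are harmonic on the space spanned by
$A_4$. We use the four polynomials in Table \ref{hsums}, whose sums are evaluated in Appendix
\ref{sums}.

\begin{table}[H]
\centering
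\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|r|r|r|r|}
\hline
 & $B_1$ & $B_2$ & $R_2$ & $R_4$\\ \hline
$h_3=\ell_3^3/3$ & $1$ & $-1$ & $0$ & $0$\\
$h_4=\ell_4^4/4$ & $-3$ & $1$ & $10$ & $-90$\\
$h_5=-\ell_5^5/5$ & $11$ & $1$ & $0$ & $0$\\
$h_6=\ell_3^6/3$ & $3$ & $1$ & $-50$ & $150$\\ \hline
\end{tabular}
\caption{Sums over $\al$}
\label{hsums}
\end{table}

Let $x$ be an arbitrary vertex. For $v=(u_0,\al,z)$, put
$$
p=u_0\cdot x=u\cdot x-\tfrac15a(u),\qquad
g=\tfrac14(u_0\cdot u_0+\al\cdot\al-23\,z\cdot z)=\tfrac14\,v\cdot v-\tfrac{12}7|z|^2.
$$
If $H$ is a homogeneous harmonic quartic in the $38$ variables $(u_0,\al)$, then $gH$ is harmonic,
because $2\cdot38+4\cdot4=23\cdot4$. We write $p_m$ for the sum of $p$ over $X_m$.

Every equation below is Corollary \ref{theta} for the stated polynomial, read off from the three
tables. The polynomials have even degree, so the last four rows of Table \ref{vectors} count twice.

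\subsection{The sets $X_{10}$ and $X_{34}$}

\begin{proposition}\label{seventy}
We have $n_{10}=n_{19}=0$, $n_{34}=70$ and $p_{34}=0$.
\end{proposition}

\begin{proof}
The polynomial $z^2h_4$ gives $18n_{19}+2n_{34}-30n_{10}-140=0$. By \eqref{n19}, this means that
\begin{equation}\label{n34}
n_{34}=70-30n_{10}.
\end{equation}
The polynomial $pz^2h_3$ gives
\begin{equation}\label{p34}
3p_{19}+p_{34}=0.
\end{equation}

Suppose that $X_{10}$ is non-empty. Since it is closed under negation, \eqref{n34} forces
$X_{10}=\{u,-u\}$ and $n_{34}=10$. Let $C$ and $C'$ be the $5$-cliques on which $u$ has values $1$
and $-1$. The ten elements of $X_{19}$ are $y-u$, for $y\in C$, and $y+u$, for $y\in C'$. Their sum
is $\sum_{y\in C\cup C'}y$. Choosing $x\in C$, we get $p_{19}=7-\frac{10}5=5$, and so $p_{34}=-15$.
However, by \eqref{excess}, the elements of $X_{34}$ have only the values $0$ and $1$, so that
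$p_{34}\geq-10\cdot\frac25=-4$.

This contradiction shows that $n_{10}=0$. The remaining claims follow from \eqref{n19}, \eqref{n34}
and \eqref{p34}.
\end{proof}

\begin{corollary}\label{cliques}
Any two disjoint $5$-cliques of $G$ are joined by an edge.
\end{corollary}

\begin{proof}
Suppose that $C$ and $C'$ are not joined. As $\lm=3$, a vertex outside a $5$-clique has at most one
neighbour in it. So each of $C$ and $C'$ has $50$ outside neighbours, and the $25$ pairs in
$C\times C'$ have $50$ distinct common neighbours in total. Hence $C$ and $C'$ have the same outside
neighbours. Therefore $u=\frac17\big(\sum_{y\in C}y-\sum_{y\in C'}y\big)$ has value $1$ on $C$,
value $-1$ on $C'$ and value $0$ elsewhere. Thus $u\in L^*$, $a(u)=0$ and $\sg(u)=10$.

By Proposition \ref{rank37}, the anisotropic part of the quadratic space $L^*/L$ is $\la-1\ra$. The
image of $u$ spans a subspace $\la10\ra\cong\la-1\ra$, whose orthogonal complement is hyperbolic by
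Witt cancellation. Take a maximal totally isotropic subspace of this complement. Its preimage is an
integral lattice of determinant $7$, so it is maximal and may be chosen as $M$. Then $u\in X_{10}$,
contradicting Proposition \ref{seventy}.
\end{proof}

\subsection{The sets $X_{23}$ and $X_{36}$}

\begin{proposition}\label{170}
We have $n_{23}=170$, $n_{36}=595$ and $p_{23}=p_{36}=0$.
\end{proposition}

\begin{proof}
The polynomials $h_6$ and $gh_4$ give, respectively,
\begin{align*}
2(3n_{23}+70+n_{36})+150-2\cdot50-48\cdot50&=0,\\
2\big({-3n_{23}}-\tfrac57\cdot70+n_{36}\big)-90-2\cdot11\cdot10+48\cdot\tfrac12\cdot10&=0.
\end{align*}
That is, $n_{36}+3n_{23}=1105$ and $n_{36}-3n_{23}=85$. Since $p_{34}=0$, the polynomials $ph_5$ and
$pgh_3$ give $11p_{23}+p_{36}=0$ and $p_{23}-p_{36}=0$.
\end{proof}

\begin{proposition}\label{cover}
For every vertex $x$, some $u\in X_{23}$ has value $-1$ at $x$.
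\end{proposition}

\begin{proof}
Let $t$ and $s$ be the numbers of elements of $X_{23}$ and $X_{36}$, respectively, having value $-1$
at $x$. Write $f=u\cdot x$. By Lemma \ref{a1}, the sum of $f(f-1)$ over $X_{23}$ is $6+2t$, where
the $6$ comes from $u=x$. By \eqref{excess}, we have $-1\leq f\leq2$ on $X_{36}$. Subtracting $x$ is
a bijection from the elements of $X_{36}$ with $f=2$ to the elements of $X_{23}$ with $f=-1$. So the
sum of $f(f-1)$ over $X_{36}$ is $2t+2s$. Over $X_{34}$ it is zero.

Since $x_0\cdot x_0=\frac{14}5=34\cdot\frac7{85}$, the polynomial $F=p^2-\frac7{85}u_0\cdot u_0$ is
harmonic on $w^\perp$. We have
$$
p^2=f(f-1)+\tfrac35p+\tfrac4{25}\quad\mbox{if }a(u)=1,\qquad
p^2=f(f-1)+\tfrac15p+\tfrac6{25}\quad\mbox{if }a(u)=2.
$$
On $X_{23}$, $X_{34}$ and $X_{36}$, the norm of $u_0$ is $\frac{14}5$, $\frac{102}{35}$ and
$\frac{16}5$, respectively. By Propositions \ref{seventy} and \ref{170}, the sums of $F$ over these
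three sets are therefore $2t-6$, $0$ and $2t+2s-14$.

Now the polynomial $Fh_4$ gives $2t+2s-14=3(2t-6)$, that is, $s=2t-2$. As $s\geq0$, we conclude that
$t\geq1$.
\end{proof}

\subsection{The set $X_{20}$}

\begin{proposition}\label{476}
We have $n_{20}=476$.
\end{proposition}

\begin{proof}
By Lemma \ref{a0} and Proposition \ref{seventy}, only $k\in\{0,1,2,4,14\}$ can occur in the seventh
row of Table \ref{vectors}. The set $X_{34}$ accounts for $2\cdot5\cdot70=700$ vectors of $\Lambda$.
The harmonic polynomials $z^2$, $z^6$ and $z^4\big(|z|^2-\frac{35}4\al\cdot\al\big)$ give
\begin{align*}
n_{26}-3n_{24}+5n_{20}+42+700-(20+288)\cdot14&=0,\\
n_{26}+9n_{24}+17n_{20}-6174+700-(20+48)\cdot686&=0,\\
n_{26}+2n_{24}-60n_{20}-6\cdot700+\big(14-20\cdot\tfrac{21}2+48\cdot7\big)\cdot98&=0.
\end{align*}
Subtracting the first equation from the other two, we obtain $n_{24}+n_{20}=4046$ and
$n_{24}-13n_{20}=-2618$. Hence $n_{20}=476$.
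\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{170}, $X_{23}$ has $85$ elements besides the vertices. They are of type (iii) in
Lemma \ref{a1}, and by Proposition \ref{cover} their $3$-cliques cover $G$. This is (a).

The $70$ elements of $X_{34}$ have values $0$ and $1$. By \eqref{local} and \eqref{moments}, their
supports are sets as described in (b). Since $p_{34}=0$, each vertex lies in $70\cdot\frac25=28$ of
them.

Part (c) follows from Proposition \ref{476}, Lemma \ref{a0} and \eqref{local}. Parts (d) and (e) are
Corollaries \ref{cliques} and \ref{seven}.
\end{proof}

\section{Conclusion}

We have excluded by hand every $\srg(85,14,3,2)$ that fails one of the five conditions in Theorem
\ref{mainthm}. We have not excluded a graph satisfying all five. For that case, the computation in
\cite{SZ} remains the only proof known to us.

The following remark is heuristic, and nothing above depends on it. The ternary Pless symmetry code
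of length $36$ has $888$ words of full weight, forming orbits of lengths $72$ and $816$
\cite{Ton}. Our counts satisfy $n_{34}+2=72$ and $2n_{23}+n_{20}=816$. We expect that this code
yields a lattice with the same numbers of short vectors as $M$. If so, identities that hold for all
such lattices cannot produce a contradiction on their own. The missing step would have to make
further use of the graph, for instance by showing that fewer than $85$ pairs of a $3$-clique and a
companion can coexist in it.

\appendix

\section{Sums over the cosets of $A_4$}\label{sums}

Here we verify Table \ref{hsums}. Each $\ell_k$ vanishes on the all-one vector. So we may replace
$B_1$, $B_2$, $R_2$ and $R_4$ by the sets of permutations of $(1,1,0,0,0)$, $(-1,0,0,0,0)$,
$(1,-1,0,0,0)$ and $(1,1,-1,-1,0)$, respectively. Odd powers sum to zero over $R_2$ and $R_4$,
because these sets are closed under negation.

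All the sums are real, since complex conjugation of the coefficients of $\ell_k$ amounts to a
permutation of the coordinates. In the table below, a term $n\cdot c$ stands for $n$ vectors on
which the real part of the polynomial equals $c$. Zero terms are omitted, and
$\tau,\tau'=\frac12(-1\pm\sqrt5)$, so that $\tau^5+\tau'^5=-11$.
$$
\renewcommand\arraystretch{1.4}
\begin{array}{|c|c|c|c|c|}
\hline
 & B_1 & B_2 & R_2 & R_4\\ \hline
\ell_3^3 & 6\cdot1+3\cdot(-1) & 3\cdot(-1) & 0 & 0\\
\ell_4^4 & 4\cdot1+4\cdot(-4) & 4\cdot1 & 8\cdot1+8\cdot(-4)+4\cdot16 &
8\cdot1+16\cdot(-7)+4\cdot(-64)\\
\ell_5^5 & 5\cdot\tau^5+5\cdot\tau'^5 & 5\cdot(-1) & 0 & 0\\
\ell_3^6 & 9\cdot1 & 3\cdot1 & 12\cdot1+6\cdot(-27) & 6\cdot1+12\cdot(-27)+12\cdot64\\ \hline
\end{array}
$$
Dividing the four rows by $3$, $4$, $-5$ and $3$ gives Table \ref{hsums}.

\end{document}
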